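\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
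\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[The Pauli--Fierz effective mass for general cutoffs]{The effective mass of the Pauli--Fierz electron: general cutoffs, anomalous magnetic moments and non-universality of the growth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-relativistic electron with bare mass $m$ and gyromagnetic ratio $g\ge0$, coupled to the radiation field through a form factor $\chi(k/\Lambda)$. Put $h=\meff/m$ and $\lambda=\Lambda/m$. For $g=0$ and a sharp cutoff, Futakuchi recently showed that $h\ge\lambda^{8/7-\epsilon}$ for large $\lambda$, which obstructs mass renormalization. We prove superlinear growth for every $g\ne2$ and for general cutoffs. For $g<2$ and rapidly decaying $\chi$, sharp or smooth, we reach the endpoint, uniformly for bounded coupling $\alpha$: $h\gtrsim\alpha^{-1/7}\lambda^{8/7}$ once $\alpha^{5/2}\lambda$ is large. If $\chi$ decays like $|k|^{-s}$ with $1<s<3$, the exponent rises to $6s/(5s-1)$, which takes every value between $9/7$ and $3/2$. For $g>2$ and rapidly decaying $\chi$ we obtain $h\gtrsim\lambda^3$. An upper bound for compactly supported $\chi$ shows that the growth exponent really depends on the regularization. The proofs use Wilson loops to locate the photon cloud and need neither self-energy asymptotics nor a ground state.
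\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The question}
Mass renormalization in non-relativistic QED asks for a bare mass $m$ that keeps the effective mass $\meff$ fixed while the ultraviolet cutoff $\Lambda$ is removed. At fixed fine structure constant $\alpha$, the ratio $h=\meff/m$ is a function of $\lambda=\Lambda/m$. Hiroshima and Spohn \cite{HS05} asked for its growth exponent. Since $\meff=\Lambda\,h(\lambda)/\lambda$, the cutoff cannot be removed if $h$ grows at least linearly, and Lieb and Loss \cite{LL02} expected such an obstruction.

Futakuchi \cite[Theorem~B]{F2} confirmed it by proving that $h\ge\lambda^{8/7-\epsilon}$ for $\lambda\ge\lambda_\epsilon(\alpha)$. His theorem concerns a spinless particle with a sharp cutoff. It rests on the self-energy asymptotics of \cite{F1}, whose magnetic estimate is specific to band-limited fields. Smooth cutoffs, spin, the endpoint $8/7$, the size of $\lambda_\epsilon$, and couplings that vary with $\Lambda$ are left open in \cite{F2}. The cutoff function is an arbitrary ingredient of the model, so one wants to know whether the obstruction depends on it, and whether the exponent does.

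\subsection{Results}
A \emph{form factor} is a real, radial, measurable function $\chi$ on $\R^3$, continuous at $0$ with $\chi(0)=1$, such that
\begin{equation}\label{eq:decay}
|\chi(k)|\le C(1+|k|)^{-s}\qquad\text{for some }s>1 .
\end{equation}
We call $\chi$ \emph{hard} if \eqref{eq:decay} holds with some $s>3$. Examples are the sharp cutoff, smooth cutoffs of compact support, and the Fourier transforms of smooth compactly supported charge distributions. We call $\chi$ \emph{soft of order $s\in(1,3)$} if $|\chi(k)|\asymp|k|^{-s}$ for large $|k|$. The Feynman cutoff $(1+k^2)^{-1}$ is soft of order $2$. For $s\le1$ the vacuum expectation of $A^2$ would be infinite. Set
\[
\beta:=\frac17\quad\text{if $\chi$ is hard},\qquad\beta:=\frac{s+1}{5s-1}\quad\text{if $\chi$ is soft of order $s$}.
\]
The kinetic energy is $\frac1{2m}[(p+eA)^2+\frac g2e\,\sigma\cdot B]$, so that $g=0$ is the spinless model. The effective mass is the inverse curvature of the energy--momentum relation at its minimum (Definition~\ref{def:mass}).

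\begin{theoremA}[Theorem~\ref{thm:lower}]
Let $0\le g<2$, let $\chi$ be hard or soft, and let $\alpha_0>0$. There is $C=C(g,\chi,\alpha_0)$ such that
\[
\meff\ \ge\ C^{-1}\Lambda\,\alpha^{-1/2}\bigl(\alpha^{5/2}\lambda\bigr)^{\beta}\qquad\text{whenever }\alpha\le\alpha_0\text{ and }\alpha^{5/2}\lambda\ge C .
\]
At fixed $\alpha$, therefore, $h\gtrsim\lambda^{8/7}$ for hard and $h\gtrsim\lambda^{6s/(5s-1)}$ for soft form factors.
\end{theoremA}

For the model of \cite{F2} this removes the $\epsilon$ and replaces $\lambda_\epsilon(\alpha)$ by $C\alpha^{-5/2}$. For the Feynman cutoff it gives $h\gtrsim\lambda^{4/3}$. Above the Pauli value of $g$ the bound is much larger.

\begin{theoremB}[Theorem~\ref{thm:anomalous}]
Let $g>2$, $\alpha>0$, and let $\chi$ be hard. Then $h\gtrsim\lambda^3$ for large $\lambda$.
\end{theoremB}

The variation of the exponent in Theorem~A is not merely a feature of the proof.

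\begin{theoremC}[Theorem~\ref{thm:upper}]
Let $g=0$, $\alpha>0$, and let $\chi$ have compact support. Then $h\le\lambda^{10/7+o(1)}$. Since $6s/(5s-1)>10/7$ for $s<5/4$, no single growth exponent is valid for all form factors.
\end{theoremC}

The obstruction itself is present in all these models, and for $g<2$ it survives a running coupling.

\begin{corollaryD}
Under the assumptions of Theorem~A, $\Lambda\le C\alpha^{-5/2}\meff$ for every $m>0$ and $\alpha\le\alpha_0$. Hence, if $\Lambda\to\infty$ while $\meff$ and $\alpha$ stay bounded, then $\alpha=O(\Lambda^{-2/5})$, however the bare mass is chosen. Under the assumptions of Theorem~B, $\Lambda\le C(\alpha)\,\meff$ for every $m>0$.
\end{corollaryD}

\subsection{Methods}
We keep the framework of \cite{F2}. A low energy state is boosted by $\ee^{i\xi\cdot X}$, where the \emph{estimator} $X$ reads the position of the photon cloud from the field, and exceptional configurations are controlled by Agmon estimates. The idea of locating the cloud through a shallow level of the field is also taken from there.

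What changes is how the cloud is described. We look at the magnetic flux through small loops, modulo $2\pi$, and call a cube \emph{depleted} if most of these fluxes are much smaller than in the vacuum. Two inequalities then replace the self-energy asymptotics. First, a Wilson loop is a product of magnetic translations, so an electron in undepleted cubes has a large kinetic energy (Lemma~\ref{lem:avoid}). Second, a depleted cube carries a large electric energy, which a local operation can extract unless the electron is present (Lemmas~\ref{lem:cool} and~\ref{lem:cost}). Both involve the size of $\chi$ on one momentum shell at most, and neither needs smoothness or a sharp constant. An induction over scales shows that every depleted cube lies near a more strongly depleted one, and finally near the electron. This confines the cloud without logarithmic loss.

For $g>2$ the cloud is a classical field of amplitude $\lambda$ and is easier to locate. For Theorem~C we give the paths in the functional integral an imaginary drift. This bounds the mass by the change of the self-energy when the speed of light is doubled, which we estimate by counting modes.

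\subsection{Relation to previous work}
To our knowledge \cite{F2} contains the only earlier non-perturbative lower bound on $h$ that grows with $\lambda$. Perturbative coefficients were computed in \cite{HS05,HI07}. The product trial state of Lemma~\ref{lem:energy}, the scale $\lambda\asymp\alpha^{-5/2}$, and the use of an uncertainty inequality for the field go back to Lieb and Loss \cite{LL99}; see \cite{BH22,F1} for the resulting self-energy asymptotics. Bounding the curvature by boosting the ground state follows Lieb and Seiringer \cite{LS20}.

Several tools are adapted from other subjects. Eigenvalue bounds in terms of holonomy appear in \cite{BBC03}. The induction of Section~\ref{sec:confine} is modelled on non-degeneracy in the obstacle problem \cite{Ca98}. Shifting paths to bound a diffusion constant from below is familiar from Gibbs measures on Brownian paths \cite{BS05}. Section~\ref{sec:upper} also uses that convolution decreases Fisher information \cite{St59}.

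\subsection{Caveats}
We do not determine the exact growth exponent for any form factor. We expect Theorem~A to be optimal for soft form factors and not for hard ones (Section~\ref{sec:discussion}). The value $g=2$ is not covered. For $g>0$ we do not know that the energy is minimal at zero momentum; our bounds hold at every minimizer. The constants are not evaluated numerically.

\subsection{Organization}
Section~\ref{sec:model} contains the definitions and precise statements. Part~I (Sections~\ref{sec:est}--\ref{sec:anomalous}) proves Theorems~A and~B, and Part~II proves Theorem~C. The two results we quote are stated in Appendix~\ref{app:facts}. No result of \cite{F1,F2} is used.

\section{Model and main results}\label{sec:model}

\subsection{The Hamiltonian and its fibers}
We write $\hat f(k)=\int f(x)\ee^{-ik\cdot x}dx$ and $\omega=|k|$, and identify functions of $k$ with Fourier multipliers. Let $\mathcal F$ be the photon Fock space, with vacuum $\Omega$, energy $\Hf$ and momentum $\Pf$. A real divergence-free field $f$, viewed as a one-photon vector, defines
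\[
q(f):=\tfrac1{\sqrt2}(a^*+a)(\omega^{-1/2}f),\qquad\varpi(f):=\tfrac i{\sqrt2}(a^*-a)(\omega^{1/2}f),
\]
with $[q(f),\varpi(f')]=i\langle f,f'\rangle$. Suppose a finite family satisfies $\|\sum\zeta_if_i\|^2\le\sum\zeta_i^2$ for all real $\zeta_i$. Then $(a+a^*)^2\le4a^*a+2[a,a^*]$ gives
\begin{equation}\label{eq:bessel}
\sum_iq(\omega f_i)^2\le2\Hf+\sum_i\|\omega^{1/2}f_i\|^2,\qquad\sum_i\varpi(f_i)^2\le2\Hf+\sum_i\|\omega^{1/2}f_i\|^2 .
\end{equation}

We absorb the charge $e=\sqrt{4\pi\alpha}$ into the field. With $\vt(k):=e\chi(k/\Lambda)$, $c:=1/m$ and polarization vectors $\mathbf e_r(k)$, let
\[
A(x):=\sum_{r=1,2}\int\frac{\vt(k)\,\mathbf e_r(k)}{(2\pi)^{3/2}\sqrt{2|k|}}\bigl(\ee^{ik\cdot x}a(k,r)+\ee^{-ik\cdot x}a^*(k,r)\bigr)dk,\qquad\Pi:=-i\nabla_x+A(x).
\]
The Hamiltonian $H=H(c,\vt)$ on $L^2(\R^3;\mathbb C^2\otimes\mathcal F)$ is defined by the form
\[
\fh[\Phi]:=\frac c2\Bigl[\Bigl(1-\frac g2\Bigr)\|\Pi\Phi\|^2+\frac g2\|\sigma\cdot\Pi\Phi\|^2\Bigr]+\|\Hf^{1/2}\Phi\|^2
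\]
on the form domain of $-\Delta+\Hf$. For $0\le g<2$ the bracket lies between $(1-\frac g2)\|\Pi\Phi\|^2$ and $3\|\Pi\Phi\|^2$. Since $A$ is $\Hf^{1/2}$-bounded, the form is closed. For $g>2$ we take $\chi$ hard. Then $B=\operatorname{curl}A$ is $\Hf^{1/2}$-bounded and $(\sigma\cdot\Pi)^2=\Pi^2+\sigma\cdot B$, so the form is again closed and semibounded.

The fiber $H_P$ at total momentum $P$ is obtained by replacing $\Pi$ with $P-\Pf+A(0)$. Let $E(P):=\inf\sigma(H_P)$. The function $E(P)-cP^2/2$ is concave, so $E$ is continuous. Moreover $E(P)\to\infty$ as $|P|\to\infty$, because $|P|\le|\langle\Pi\rangle|+|\langle A(0)\rangle|+\langle\Hf\rangle$ in every state. Hence $E$ attains its minimum $E_*=\inf\sigma(H)$. For $g=0$ it does so at $P=0$ (Fact~\ref{fact:FK}).

\subsection{Effective mass and scaling}
\begin{definition}\label{def:mass}
Let $P_*$ be any minimizer of $E$, with $P_*=0$ if $g=0$. Set
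\[
\frac1{2\meff}:=\limsup_{\xi\to0}\frac{E(P_*+\xi)-E_*}{|\xi|^2},\qquad h:=\frac{\meff}m .
\]
\end{definition}
For $g=0$ this is the definition of \cite{F2}. We prove our lower bounds $\meff\ge M$ in the stronger form
\begin{equation}\label{eq:parabola}
E(P_*+\xi)\le E_*+\frac{|\xi|^2}{2M}\qquad\text{for all }\xi\in\R^3 .
\end{equation}
For every $K>0$, a dilation of $x$ and $k$ gives the unitary equivalence
\begin{equation}\label{eq:scaling}
H\bigl(1/m,\,e\chi(\cdot/\Lambda)\bigr)\cong K\Lambda\,H\bigl(\lambda K,\,e\chi(K\,\cdot)\bigr).
\end{equation}
Energies, momenta and masses of the model on the right are measured in the unit $K\Lambda$.

\subsection{Main results}
\begin{theorem}\label{thm:lower}
Let $0\le g<2$.

\textup{(i)} Let $\chi$ be hard or soft and $\alpha_0>0$. There is $C$ such that, for $\alpha\le\alpha_0$ and $\alpha^{5/2}\lambda\ge C$, \eqref{eq:parabola} holds with $M=C^{-1}\Lambda\alpha^{-1/2}(\alpha^{5/2}\lambda)^\beta$.

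\textup{(ii)} Suppose only that $|\chi(k)|=|k|^{-s+o(1)}$ as $|k|\to\infty$, with $1<s\le3$. For fixed $\alpha,\epsilon>0$ and large $\lambda$, \eqref{eq:parabola} holds with $M=\Lambda\lambda^{(s+1)/(5s-1)-\epsilon}$.
\end{theorem}

\begin{theorem}\label{thm:anomalous}
Let $g>2$, $\alpha>0$, and let $\chi$ be hard. There is $C$ such that, for $\lambda\ge C$, \eqref{eq:parabola} holds with $M=C^{-1}\Lambda\lambda^2$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $g=0$, let $\chi$ have compact support, and fix $\alpha,\epsilon>0$. Then $\meff\le\Lambda\lambda^{3/7+\epsilon}$ for large $\lambda$.
\end{theorem}

\begin{proof}[Proof of Corollary D]
Always $\meff\ge m/2$, by Lemma~\ref{lem:boost}. For $\alpha^{5/2}\lambda\le C$ this gives $\meff\ge\alpha^{5/2}\Lambda/2C$. Otherwise Theorem~\ref{thm:lower} gives $\meff\gtrsim\alpha^{-1/2}\Lambda\ge\alpha_0^{-3}\alpha^{5/2}\Lambda$. For $g>2$ use Theorem~\ref{thm:anomalous} in the same way.
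\end{proof}

\part*{Part I. Lower bounds}

\section{Estimators}\label{sec:est}

\subsection{Multipliers}
We use the Schr\"odinger representation $\mathcal F=L^2(\PP_0)$. There the $q(f)$ are centred Gaussian variables, and $A$ is almost surely continuous by \eqref{eq:decay} and Kolmogorov's criterion. The field energy is the Dirichlet form $\frac12\|\nabla_q\Phi\|^2$, where $\nabla_q$ is the closed derivation with $\nabla_qq(f)=f$.

A \emph{multiplier} is a bounded real function $F$ of $x$ and the field whose weak gradients are bounded. Multipliers are stable under Lipschitz compositions and under averages over a parameter, as usual for Sobolev functions \cite{BH91}. Put
\[
\Gamma(F):=c|\nabla_xF|^2+\|\nabla_qF\|^2,\qquad\cE[\Phi]:=\fh[\Phi]-E_*\|\Phi\|^2\ge0 .
\]
The Leibniz rule, and $(\sigma\cdot v)^2=|v|^2$ for real $v$, give
\begin{align}
\fh[F\Phi]&=\Rea\fh(F^2\Phi,\Phi)+\tfrac12\langle\Phi,\Gamma(F)\Phi\rangle,\label{eq:IMS}\\
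\fh[\ee^{iF}\Phi]+\fh[\ee^{-iF}\Phi]&=2\fh[\Phi]+\langle\Phi,\Gamma(F)\Phi\rangle .\label{eq:phase}
\end{align}
Both identities hold already for the energy densities, before integration over $x$. In \eqref{eq:phase} only the gradients of $F$ need to be bounded.

For each $\tau>0$ fix a unit vector $\psi$ in the spectral subspace $\{H_{P_*}\le E_*+\tau\}$. The parameter $\tau$ tends to zero with all others fixed, and statements about $\psi$ are meant for sufficiently small $\tau$. Let
\[
\Psi(x):=\ee^{ix\cdot(P_*-\Pf)}\psi,\qquad d\PP:=|\psi|^2d\PP_0,\qquad d\mu:=|\Psi|^2dx\,d\PP_0 .
\]
Thus $\PP$, with expectation $\EE$, is the law of the field seen from the electron, and the $x$-marginal of $\mu$ is Lebesgue measure. If $\cA_z$ denotes the translate by $z$ of a field event $\cA_0$, then
\begin{equation}\label{eq:palm}
\mu(\cA_0,\ x\in U)=\int_U\PP(\cA_{-x})\,dx .
\end{equation}
The energy density of $\Psi$ is the constant $\langle\psi,H_{P_*}\psi\rangle$. For $\Phi$ with bounded support in $x$, integration by parts gives $\fh(\Phi,\Psi)=\int\langle\Phi(x),\ee^{ix\cdot(P_*-\Pf)}H_{P_*}\psi\rangle dx$. So if $F$ vanishes for $x$ outside a bounded set $U$, then \eqref{eq:IMS} yields
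\begin{equation}\label{eq:gs}
\cE[F\Psi]\le\tfrac12\int\Gamma(F)\,d\mu+\tau|U|\,\|F\|_\infty^2 .
\end{equation}

\begin{lemma}[Agmon estimate]\label{lem:agmon}
Let $F$ be a multiplier with $0\le F\le1$ that vanishes for $x\notin U$, and let $\Gamma(F)\le\Gamma_0$. Suppose that $\cE[\Phi]\ge\Delta\|\Phi\|^2$ whenever $\Phi$ vanishes on $\{F=0\}$. Then for every integer $n\ge1$,
\[
\mu(F=1)\le2|U|\,(n^2\Gamma_0/\Delta)^n .
\]
\end{lemma}
\begin{proof}
Put $a=n^2\Gamma_0/\Delta$. We have $\Gamma(F^n)\le\Delta aF^{2n-2}\one_U\le\Delta(F^{2n}+a^n\one_U)$. Applied to $F^n$, \eqref{eq:gs} gives $\frac\Delta2\int F^{2n}d\mu\le(\frac\Delta2a^n+\tau)|U|$.
\end{proof}

\subsection{The boost}
An \emph{estimator of range $R$} is a function $X=x+Y(x)$, where the components of $Y$ are multipliers, $|Y|\le R$, and $Y(x)=\ee^{-ix\cdot\Pf}Y(0)\ee^{ix\cdot\Pf}$. Its \emph{cost} is
\[
\cC(X):=\limsup_{\tau\to0}\ \sup_{|\xi|=1}\EE\,\Gamma(\xi\cdot X),
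\]
with $\Gamma$ evaluated at $x=0$.

\begin{lemma}\label{lem:boost}
For every estimator, \eqref{eq:parabola} holds with $M=1/(2\cC(X))$. The choice $X=x$ gives $M=m/2$.
\end{lemma}
\begin{proof}
We have $\ee^{\pm i\xi\cdot X}\Psi(x)=\ee^{ix\cdot(P_*\pm\xi-\Pf)}\ee^{\pm i\xi\cdot Y(0)}\psi$. The energy density of this function is therefore at least $E(P_*\pm\xi)$. By \eqref{eq:phase}, $E(P_*+\xi)+E(P_*-\xi)\le2E_*+|\xi|^2\cC(X)$. Finally $E(P_*-\xi)\ge E_*$.
\end{proof}

Our estimators are centres of mass of a signal $\eta_z$ carried by the field.

\begin{lemma}\label{lem:centre}
Let $\eta_z$ and $\cA_z$, $z\in\R^3$, be the translates of a field multiplier and of a field event, with
\[
0\le\eta_z\le\one_{\cA_z},\qquad\|\nabla_q\eta_z\|\le\varsigma\one_{\cA_z}.
\]
Given $R,\cM_0>0$, put $Z_j:=\cM_0^{-1}\int_{|z|\le R}|z|^j\one_{\cA_z}dz$. There is an estimator of range $R$ such that, for $|\xi|=1$ and with an absolute constant,
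\begin{multline*}
\EE\,\Gamma(\xi\cdot X)\lesssim\varsigma^2\,\EE\bigl[Z_1^2(1+Z_0)^2\bigr]+c\,\PP\Bigl(\int_{|z|\le R/2}\eta_z\,dz\le\cM_0\Bigr)\\+\frac{cR^3}{\cM_0^2}\int_{R/2\le|z|\le R}\PP(\cA_z)\,dz .
\end{multline*}
\end{lemma}
\begin{proof}
Let $w(z):=\min\{1,(2-2|z|/R)_+\}$ and
\[
\cM(x):=\int w(z-x)\eta_z\,dz,\qquad X:=x+\frac{\int(z-x)w(z-x)\eta_z\,dz}{\max\{\cM(x),\cM_0\}} .
\]
Clearly $|X-x|\le R$. At $x=0$ we have $|X|\le Z_1$, and the quotient rule gives $\|\nabla_qX\|\lesssim\varsigma(Z_1+Z_1Z_0)$. Where $\cM>\cM_0$, we have $X=\cM^{-1}\int z\,w(z-x)\eta_z\,dz$, which depends on $x$ only through $w$. Since $|\nabla w|\le2/R$, it follows that at $x=0$
\[
|\nabla_xX|\lesssim\one_{\{\cM\le\cM_0\}}+\cM_0^{-1}\int_{R/2\le|z|\le R}\one_{\cA_z}dz .
\]
Square these bounds and take expectations.
\end{proof}

\section{Wilson loops and depleted cubes}\label{sec:loops}

In this section and the next, $0\le g<2$, $\vt$ is a multiple of a form factor, and for some $0<\eps\le1$ and $D\ge2$
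\begin{equation}\tag{H1}\label{H1}
|\vt(k)|\ge\eps\quad\text{for }\tfrac12\le|k|\le1,\qquad|\vt(k)|\min\{|k|^3,1\}\le D\eps\quad\text{for all }k .
\end{equation}
Implicit constants do not depend on $c$, $\vt$, $\eps$ or $D$.

\subsection{Flux variables}
Let $j_0$ be the unit current along the boundary of $[0,1]^2\times\{0\}$, and let
\[
j:=j_0-2j_0(\cdot-e_3)+j_0(\cdot-2e_3).
\]
This is the current of a closed lattice path $\mathcal L$ of length $20$ starting at $0$; the two vertical edges joining the squares are traversed once in each direction. Taking the second difference ensures that
\[
|\hat j(k)|\lesssim\min\{|k|^3,1\}.
\]
The mean of $|\hat j|^2$ over a sphere of radius $\rho$ is $O(1/\rho)$, so $\vt j\in L^2$ by \eqref{eq:decay}. Define
\[
\phi(y):=\oint_{\mathcal L+y}A=q\bigl(\vt j(\cdot-y)\bigr),\qquad V(y):=1-\cos\phi(y).
\]
For a cube $Q$ with centre $y_Q$ and a level $0<t\le1$, put
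\[
S_{Q,t}:=\frac1{|Q|}\int_Q\min\{V(y)/t,1\}\,dy .
\]
We think of $Q$ as depleted to the level $t$ when $S_{Q,t}$ is small.

The gradient of $S_{Q,t}$ is $|Q|^{-1}\vt(j*a)$, where $a=t^{-1}\one_Q\one_{\{V<t\}}\sin\phi$ satisfies $a^2\le2/t$. By Plancherel's theorem and \eqref{H1},
\begin{equation}\label{eq:sens}
\|\nabla_qS_{Q,t}\|^2\lesssim\frac{D^2\eps^2}{t|Q|}.
\end{equation}

\begin{lemma}[Kinetic energy in undepleted cubes]\label{lem:avoid}
Consider finitely many non-overlapping cubes of side $b$, and let $tb^2\ge1$. Suppose $\Phi$ vanishes unless $x$ lies in one of the cubes and $S_{Q,t}\ge\frac1{64}$ for all of them. Then $\fh[\Phi]\gtrsim cb^{-2}\|\Phi\|^2$.
\end{lemma}
\begin{proof}
Fix the field configuration. The magnetic translation $\ee^{iv\cdot\Pi}$ sends $\Phi(x)$ to $\exp(i\int_x^{x+v}A)\Phi(x+v)$, and $\|(\ee^{iv\cdot\Pi}-1)\Phi\|\le|v|\,\|\Pi\Phi\|$. The product of these unitaries over the edges of $\mathcal L$ is multiplication by $\ee^{i\phi(x)}$. Telescoping gives $\|(\ee^{i\phi(x)}-1)\Phi\|\le20\|\Pi\Phi\|$. Together with the diamagnetic inequality we obtain, for $\varphi=|\Phi|$,
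\[
\int\bigl(|\nabla\varphi|^2+V\varphi^2\bigr)dx\lesssim\|\Pi\Phi\|^2 .
\]
Let $W:=\min\{V/t,1\}\le b^2V$, and let $\bar\varphi$ be the mean of $\varphi$ over $Q$. By Poincar\'e's inequality,
\begin{align*}
S_{Q,t}\int_Q\varphi^2&\le\bar\varphi^2\int_QW+\int_Q(\varphi-\bar\varphi)^2\\
&\le2\int_QW\varphi^2+3\int_Q(\varphi-\bar\varphi)^2\lesssim b^2\int_Q\bigl(|\nabla\varphi|^2+V\varphi^2\bigr).
\end{align*}
Sum over the cubes, integrate over the field, and use $g<2$.
\end{proof}

\subsection{Extracting electric energy}
Multiply $\hat j$ by a non-negative radial bump function supported in $\frac12<|k|<1$, and normalize. This produces a fixed real divergence-free Schwartz field $u$ with $\oint_{\mathcal L}u=1$. Let
\[
\hat f:=\eps\hat u/\vt,\qquad f_y:=f(\cdot-y),\qquad\varpi_y:=\varpi(f_y),\qquad\theta_Q(x):=\int_Q|u(x-y)|^2dy .
\]
By \eqref{H1}, $|\hat f|\le|\hat u|$. The function $f$ need not be well localized, but the commutators of $\varpi_y$ are:
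\[
i[\varpi_y,A(x)]=\eps u(x-y),\qquad i[\varpi_y,\phi(y)]=\eps .
\]
In the next two lemmas $\langle\cdot\rangle$ is the expectation in a unit vector $\Phi$ of the form domain.

\begin{lemma}\label{lem:cool}
For every cube $Q$ and every $N\ge1$,
\[
\int_Q\langle\varpi_y^2\rangle\,dy\lesssim\cE[\Phi]+N|Q|+\frac{c\eps^2}N\langle\theta_Q\rangle .
\]
\end{lemma}
\begin{proof}
We measure the commuting variables $\varpi_y$ with precision $\sqrt N$ and then shift them towards zero.

Fix $z\in[0,1)^3$ and let $J:=Q\cap(z+\Z^3)$. For $\zeta\in\R^J$ write $f^\zeta:=\sum_{y\in J}\zeta_yf_y$. Since $\hat f$ is supported in $[-\pi,\pi]^3$, Parseval's identity gives $\|f^\zeta\|^2\le a^{-1}|\zeta|^2$ with $a:=\|\hat u\|_\infty^{-2}$. Let $\mathsf g$ be the centred Gaussian density on $\R^J$ with covariance $N\cdot\mathrm{Id}$, and put
\[
\Phi_\zeta:=\mathsf g^{1/2}\bigl((\varpi_y-\zeta_y)_{y\in J}\bigr)\Phi,\qquad\text{so that}\quad\int\|\Phi_\zeta\|^2d\zeta=1 .
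\]
For a smooth function $F$ of the $\varpi_y$, the Leibniz rule gives \eqref{eq:IMS} with $\Gamma(F)$ replaced by
\[
c\eps^2\Bigl|\sum_y\partial_yF\,u(x-y)\Bigr|^2+\Bigl\|\sum_y\partial_yF\,\omega f_y\Bigr\|^2 .
\]
The first term comes from $[\Pi,F]=i\eps\sum_y\partial_yF\,u(x-y)$. For the second, note that a unitary commuting with $\Hf$ maps $\varpi(f_y)$ to $q(\omega f_y)$. As $\int\partial_y\mathsf g^{1/2}\partial_{y'}\mathsf g^{1/2}=\delta_{yy'}/4N$, we get
\[
\int\cE[\Phi_\zeta]\,d\zeta=\cE[\Phi]+\frac1{8N}\sum_{y\in J}\bigl(c\eps^2\langle|u(x-y)|^2\rangle+\|\omega f\|^2\bigr).
\]
The unitary $U_\zeta:=\ee^{-iaq(f^\zeta)}$ commutes with $\Pi$, and $U_\zeta^*\Hf U_\zeta=\Hf-a\varpi(f^\zeta)+\frac{a^2}2\|f^\zeta\|^2$. Therefore
\[
0\le\int\cE[U_\zeta\Phi_\zeta]\,d\zeta\le\int\cE[\Phi_\zeta]\,d\zeta-a\sum_{y\in J}\langle\varpi_y^2\rangle+\frac a2\sum_{y\in J}\bigl(\langle\varpi_y^2\rangle+N\bigr).
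\]
Combine the last two displays, use $\|\omega f\|\lesssim1$, and average over $z$.
\end{proof}

\begin{lemma}[Energy of a depleted cube]\label{lem:cost}
There is an absolute constant $\delta\in(0,1)$ such that, if $t\le\delta\eps^2$ and $\Phi$ is supported in $\{S_{Q,t}\le\frac14\}$, then
\[
\frac{\eps^2|Q|}t\lesssim\cE[\Phi]+ct\,\langle\theta_Q\rangle .
\]
\end{lemma}
\begin{proof}
Let $\phi_t:=\arccos(1-t)\le\frac\pi2\sqrt t$. Let $v$ be the odd $2\pi$-periodic function that equals $(\phi_t-|\phi-\phi_t|)_+$ on $[0,\pi]$. Then $v^2\le\frac52t$, $v'\ge-1$, and $v'=1$ where $1-\cos\phi<t$. Expanding $\|(\varpi_y-i\kappa v(\phi(y)))\Phi\|^2\ge0$ with $\kappa>0$ gives
\[
\langle\varpi_y^2\rangle\ge\kappa\eps\bigl\langle1-2\min\{V(y)/t,1\}\bigr\rangle-\tfrac52\kappa^2t .
\]
Take $\kappa=\eps/10t$ and integrate over $Q$. This yields $\int_Q\langle\varpi_y^2\rangle dy\ge\eps^2|Q|/40t$. Now apply Lemma~\ref{lem:cool} with $N=\delta\eps^2/t\ge1$. For small $\delta$ the term $N|Q|$ is absorbed on the left.
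\end{proof}

\section{Depleted cubes stay near the electron}\label{sec:confine}

The following proposition contains Theorem~A for all form factors at once.

\begin{proposition}\label{prop:main}
Let $0\le g<2$ and $0<\nu\le1$. There is $C_0=C_0(g,\nu)$ with the following property. Assume \eqref{H1} and that, for some $\ell$,
\begin{gather}
C_0E_*\le c/\ell^2,\qquad1\le c\le D\eps^2\ell^7,\tag{H2}\label{H2}\\
\eps\ell\ge C_0,\qquad\ell\ge D^{C_0}.\tag{H3}\label{H3}
\end{gather}
Then $H(c,\vt)$ has an estimator of range $R:=\ell^{1+\nu}$ and cost at most $C(g,\nu)D^{20}/\ell$.
\end{proposition}

In the proof, implicit constants may depend on $g$, $\nu$ and the arbitrary exponent $n$, but not on $C_0$, which is chosen last. By \eqref{H3} we may assume that $\ell$ is large and that $D\le\ell^{\nu/4}$.

\subsection{Scales}
Let $r_0:=C_1D\ell$, with $C_1\ge4$ fixed in the proof of Lemma~\ref{lem:step}. For $0\le i\le I$ define sides, levels and radii by
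\[
b_i:=4^{-i}\ell,\qquad t_i:=2^{8i}\ell^{-2},\qquad r_i:=2^{-i}r_0 .
\]
Here $I$ is the largest integer with $t_I\le\delta\eps^2$, and $I\ge0$ by \eqref{H3}. Then
\[
t_I\asymp\eps^2,\qquad2^i\le\ell^{1/4},\qquad b_i\ge\ell^{1/2},\qquad t_ib_i^2=16^i .
\]
With $\Delta_i:=\eps^2b_i^3/t_i=2^{-14i}\eps^2\ell^5$, hypothesis \eqref{H2} gives
\begin{equation}\label{eq:ratio}
ct_i\le2^{22i}D\,\Delta_i .
\end{equation}
Let $Q_0:=[-\frac\ell2,\frac\ell2]^3$, and let $\cD_i$ be the tiling of $\R^3$ by cubes of side $b_i$ that subdivides $Q_0$.

For $Q\in\cD_i$ we have $\theta_Q\lesssim1$ everywhere. Since $u$ is a Schwartz function, $\theta_Q(x)\lesssim\ell^{-10}$ for $|x-y_Q|\ge r_i/2\ge2b_i$. By \eqref{eq:ratio} this tail contributes $O(\ell^{-3}\Delta_i)$ in Lemma~\ref{lem:cost} and can be absorbed. Hence, for unit vectors $\Phi$ supported in $\{S_{Q,t_i}\le\frac14\}$,
\begin{equation}\label{eq:cost}
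\Delta_i\lesssim\cE[\Phi]+ct_i\,\|\one_{\{|x-y_Q|\le r_i/2\}}\Phi\|^2 .
\end{equation}

\subsection{One step in scale}
For $1\le i\le I$ and $Q\in\cD_i$, call $Q'\in\cD_{i-1}$ a \emph{neighbour} of $Q$ if it meets the ball $\{|x-y_Q|\le r_i\}$. Let
\[
\cB_Q:=\bigl\{S_{Q,t_i}\le\tfrac18,\ \text{ and }S_{Q',t_{i-1}}\ge\tfrac18\text{ for every neighbour }Q'\bigr\}.
\]
On this event the neighbours keep the electron away from $Q$, so the energy stored in $Q$ can be extracted.

\begin{lemma}\label{lem:step}
For every $n$, $\mu(\cB_Q,\ |x|\le\ell^5)\lesssim\ell^{-n}$.
\end{lemma}
\begin{proof}
\emph{Step 1: the electron is kept away.} Let $\Phi$ be a unit vector supported where $S_{Q,t_i}\le\frac3{16}$ and $S_{Q',t_{i-1}}\ge\frac1{16}$ for all neighbours. Put $w(x):=(1-|x-y_Q|/r_i)_+$ and $v:=\frac12w^{11}$. Lemma~\ref{lem:avoid} and \eqref{H2} give $\cE[v\Phi]\gtrsim cb_i^{-2}\|v\Phi\|^2$. Adding \eqref{eq:IMS} for $v$ and for $\sqrt{1-v^2}$ gives $\cE[v\Phi]\le\cE[\Phi]+Ccr_i^{-2}\langle w^{20}\rangle$. By Young's inequality,
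\[
\|\one_{\{|x-y_Q|\le r_i/2\}}\Phi\|^2\lesssim\langle w^{22}\rangle\lesssim\frac{b_i^2}c\cE[\Phi]+\Bigl(\frac{b_i}{r_i}\Bigr)^{22}.
\]

\emph{Step 2: the energy gap.} Insert this into \eqref{eq:cost}. As $b_i/r_i=2^{-i}/(C_1D)$, \eqref{eq:ratio} yields
\[
\Delta_i\lesssim16^i\cE[\Phi]+C_1^{-22}\Delta_i .
\]
We fix $C_1$ so large that the last term is absorbed. Then $\cE[\Phi]\gtrsim\Delta:=16^{-i}\Delta_i$.

\emph{Step 3: the probability.} Let $T$ be the maximum of $S_{Q,t_i}-\frac18$ and of the numbers $\frac18-S_{Q',t_{i-1}}$, so that $\cB_Q=\{T\le0\}$. Set
\[
F:=\min\{1,(1-16T)_+\}\cdot\min\{1,(2-|x|/\ell^5)_+\}.
\]
Step~2 applies to states that vanish on $\{F=0\}$. The gradient of a maximum is bounded by the largest of the gradients. So \eqref{eq:sens} and \eqref{H2} give
\[
\frac{\Gamma(F)}\Delta\lesssim\frac{16^iD^2}{b_i^6}+\frac{2^{18i}c}{\eps^2\ell^{15}}\le\frac{D^2}{\ell^2}+\frac D{\ell^3}\lesssim\frac1\ell .
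\]
Apply Lemma~\ref{lem:agmon} with the exponent $n+15$.
\end{proof}

\subsection{The signal}
We read the field at the shallowest level and average on the largest scale:
\[
S_z:=S_{Q_0+z,\,t_I},\qquad\eta_z:=\min\{1,(2-16S_z)_+\},\qquad\cA_z:=\{S_z\le\tfrac18\}.
\]
By \eqref{eq:sens}, Lemma~\ref{lem:centre} applies with $\varsigma^2\lesssim D^2\ell^{-3}$. Let $\cM_0$ be half the volume of a ball of radius $\ell/64$.

\begin{lemma}[No distant signal]\label{lem:far}
For every $n$ and $8r_0\le\rho\le\ell^2$,
\[
\int_{\rho\le|z|\le2\rho}\PP(\cA_z)\,dz\lesssim D^3\rho^3\,(D\ell/\rho)^n .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:palm} the integral equals $\mu(\cA_0,\ \rho\le|x|\le2\rho)$. There are $O(\ell^3)$ cubes in $\cD_1\cup\dots\cup\cD_I$ with $|y_Q|\le3r_0$. By Lemma~\ref{lem:step} the union of their events $\cB_Q$ contributes $O(\ell^{-n})$, which is acceptable. Assume that none of these events occurs.

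The number $S_0$ is the average of $S_{Q,t_I}$ over the cubes $Q\in\cD_I$ in $Q_0$. So on $\cA_0$ one of them has $S_{Q,t_I}\le\frac18$. If $i\ge1$, $Q\in\cD_i$ has $S_{Q,t_i}\le\frac18$ and $\cB_Q$ fails, then a neighbour has $S_{Q',t_{i-1}}\le\frac18$. Its centre is within $r_i+4b_i\le2r_i$ of $y_Q$. Since $\ell+2\sum_{i\ge1}r_i\le3r_0$, we can iterate and arrive at a cube
\[
Q\in\cD_0\quad\text{with}\quad|y_Q|\le3r_0,\quad S_{Q,t_0}\le\tfrac18 .
\]

There are $O(D^3)$ candidates for this cube. For each let $F:=\min\{1,(2-8S_{Q,t_0})_+\}\,w(x)$. Here $0\le w\le1$, $w=1$ for $\rho\le|x|\le2\rho$, $w$ is supported in $\rho/2\le|x|\le3\rho$, and $|\nabla w|\lesssim1/\rho$. On the support of $F$ we have $|x-y_Q|\ge r_0$, so \eqref{eq:cost} provides a gap of order $\Delta_0$. Moreover
\[
\frac{\Gamma(F)}{\Delta_0}\lesssim\frac{D^2}{\ell^6}+\frac c{\eps^2\ell^5\rho^2}\lesssim\Bigl(\frac{D\ell}\rho\Bigr)^2 .
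\]
Lemma~\ref{lem:agmon} completes the proof.
\end{proof}

\begin{lemma}[A nearby signal]\label{lem:near}
For every $n$, $\PP\bigl(\int_{|z|\le R/2}\eta_z\,dz\le\cM_0\bigr)\lesssim\ell^{-n}$.
\end{lemma}
\begin{proof}
Let $T$ be the minimum of $S_{Q,t_I}$ over the cubes $Q\in\cD_0$ that meet $\{|x|\le R/4\}$, and put
\[
F:=\min\{1,(64T-1)_+\}\cdot\min\{1,(2-8|x|/R)_+\}.
\]
By Lemma~\ref{lem:avoid} and \eqref{H2}, states that vanish on $\{F=0\}$ have a gap $\Delta\asymp c/\ell^2$. Since $c\ge1$,
\[
\Gamma(F)/\Delta\lesssim D^2/\ell+\ell^{-2\nu}\lesssim\ell^{-\nu/2}.
\]
Thus $\mu(T\ge\frac1{32},\ |x|\le R/8)\lesssim R^3\ell^{-n}$ by Lemma~\ref{lem:agmon}.

Suppose instead that $T<\frac1{32}$, and let $Q$ attain the minimum. We have $|S_z-S_{z'}|\le\sqrt3\,|z-z'|/\ell$, so $\eta_z=1$ for $|z-y_Q|\le\ell/64$. If $|x|\le R/8$, this ball lies within distance $R/2$ of $x$, and hence $\int_{|z-x|\le R/2}\eta_z\,dz\ge2\cM_0$. By translation covariance, the probability in the lemma times the volume of $\{|x|\le R/8\}$ is therefore $O(R^3\ell^{-n})$.
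\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We bound the three terms of Lemma~\ref{lem:centre}. We have $c\le\ell^8$ and $D\ell/R\le\ell^{-\nu/2}$. So the second and third terms are $O(1/\ell)$, by Lemma~\ref{lem:near} and by Lemma~\ref{lem:far} with $\rho=R/2$.

For the first term split $Z_j$, $j=0,1$, into the ball $|z|\le8r_0$ and dyadic shells. Jensen's inequality on each shell and Lemma~\ref{lem:far} with $n=20$ give
\[
\|Z_j\|_{L^4(\PP)}\lesssim\frac{r_0^{3+j}}{\ell^3}+\sum_{\rho=8r_0,16r_0,\dots}\frac{\rho^{3+j}}{\ell^3}\,D^{3/4}\Bigl(\frac{D\ell}\rho\Bigr)^5\lesssim D^4(D\ell)^j .
\]
Hence $\varsigma^2\,\EE[Z_1^2(1+Z_0)^2]\lesssim D^2\ell^{-3}\cdot D^{18}\ell^2=D^{20}/\ell$.
\end{proof}

\section{Choice of the momentum shell and proof of Theorem~\ref{thm:lower}}\label{sec:proof}

Hypothesis \eqref{H2} requires only an upper bound on the self-energy of the correct order. In this section constants may depend on $g$, $\chi$ and $\alpha_0$.

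\begin{lemma}\label{lem:energy}
Let $0\le g<2$ and $\Lambda=1$, and assume \eqref{eq:decay}. For all $L,K\ge1$,
\begin{align*}
E_*&\lesssim\lambda L^{-2}+e\lambda^{1/2}L^{3/2}&&\text{if }s>3,\\
E_*&\lesssim\lambda L^{-2}+e\lambda^{1/2}L^{3/2}K^{3-s}+e^2\lambda K^{2-2s}&&\text{if }1<s<3 .
\end{align*}
\end{lemma}
\begin{proof}
Let $\varphi=L^{-3/2}\varphi_1(\cdot/L)$ with a fixed real normalized $\varphi_1\in C_c^\infty$. Split $\vt=\vt_<+\vt_>$ and $A=A_<+A_>$ at $|k|=K$. Let $s_i$ be the non-zero singular values of $\varphi(x)\vt_<(-i\nabla)$ on real divergence-free fields, and $f_i$ the orthonormal right singular vectors. Then $\int\varphi^2|A_<|^2dx=\sum s_i^2q(f_i)^2$. After a dilation by $L$, Fact~\ref{fact:BS} gives
\[
\sum_is_i\lesssim eL^{3/2}\int_{|k|\le3K}(1+|k|)^{-s}dk .
\]
Take the product of $\varphi$, a fixed spinor, and the normalized field state
\[
\mathrm{const}\cdot\exp\Bigl(-\frac{\sqrt\lambda}2\sum_{i\le n}s_iq(f_i)^2\Bigr).
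\]
In this state the field is a centred Gaussian, no variance exceeds its vacuum value, and $\langle q(f_i)^2\rangle\le(2\sqrt\lambda\,s_i)^{-1}$ for $i\le n$. The field energy is $\frac\lambda2\sum_{i\le n}s_i^2\langle q(f_i)^2\rangle$. The series $\sum s_i^2q(f_i)^2$ has finite vacuum expectation, so its tail is negligible as $n\to\infty$. We obtain
\[
E_*\lesssim\lambda L^{-2}+\sqrt\lambda\sum_is_i+\lambda\int\frac{\vt_>(k)^2}{|k|}\,dk .
\]
This is the second claim. For the first let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\Lambda=1$. We apply Proposition~\ref{prop:main}, with any fixed $\nu$, to the rescaled model $c=\lambda K$, $\vt=e\chi(K\,\cdot)$ of \eqref{eq:scaling}. In terms of the unscaled energy $E_*$, the first condition in \eqref{H2} reads
\begin{equation}\label{eq:check}
C_0E_*\le\lambda K^2/\ell^2 .
\end{equation}
By Lemma~\ref{lem:boost}, the conclusion is \eqref{eq:parabola} with $M\gtrsim K\ell D^{-20}$. In part (i), $e$ is bounded and $e^5\lambda$ is as large as we wish, so that $c\ge1$ below.

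\emph{Hard form factors.} With $L:=(\lambda/e^2)^{1/7}$, Lemma~\ref{lem:energy} gives $E_*\lesssim\lambda L^{-2}$. Fix $K$ so that $\chi\ge\frac12$ on $\{|k|\le K\}$. Take $\eps=ae$ with a constant $a\le\frac12$ such that $\eps\le1$. Take $\ell=\kappa L$ with a constant $\kappa$ so small that \eqref{eq:check} holds. Then \eqref{H1} and \eqref{H2} hold with a constant $D$. Since $\ell\ge\eps\ell=a\kappa(e^5\lambda)^{1/7}$, \eqref{H3} holds as well. We obtain
\[
M\gtrsim L=e^{-1}(e^5\lambda)^{1/7}.
\]

\emph{Soft form factors.} Let $K_1:=(e^5\lambda)^{1/(5s-1)}$. For $K=K_1$ and $L=K_1^{s-1}/e$, the three terms in Lemma~\ref{lem:energy} coincide, so
\begin{equation}\label{eq:softE}
E_*\lesssim e^2\lambda K_1^{2-2s}.
\end{equation}
Now take $K=\kappa K_1$, $\eps=aeK^{-s}$ and $\ell=C_0/\eps$. For a suitable $a=a(\chi)$ and large $K$, \eqref{H1} holds with a constant $D$; its second part uses $s\le3$. By \eqref{eq:softE},
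\[
\frac{E_*\ell^2}{\lambda K^2}\lesssim C_0^2\kappa^{2s-2},
\]
so \eqref{eq:check} holds for a small constant $\kappa$. The ratio $c/(\eps^2\ell^7)=a^5\kappa^{1-5s}C_0^{-7}$ is a constant, and we enlarge $D$ accordingly. Then \eqref{H3} holds for large $K_1$, and
\[
M\gtrsim K\ell\asymp e^{-1}K_1^{1+s}=e^{-1}(e^5\lambda)^\beta .
\]

\emph{Part} (ii). Now \eqref{eq:decay} holds with every exponent below $s$, so \eqref{eq:softE} holds up to a factor $\lambda^{o(1)}$. For a small fixed $\eta>0$ take
\[
K=K_1^{1-\eta},\qquad\eps=\inf_{1/2\le|k|\le1}|\vt(k)|=K^{-s+o(1)},\qquad\ell=C_0/\eps,\qquad D=\lambda^{2\eta}.
\]
Then \eqref{H1} holds for large $\lambda$. So does \eqref{H2}, because $E_*\ell^2/(\lambda K^2)\le K_1^{-2\eta(s-1)+o(1)}$ and $c/(\eps^2\ell^7)=\lambda^{\eta+o(1)}$. For small $\eta$, \eqref{H3} holds too. Thus $M\ge K_1^{(1-\eta)(1+s)}\lambda^{-40\eta-o(1)}$, and $\eta$ is arbitrary.
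\end{proof}

\section{Large magnetic moments: proof of Theorem~\ref{thm:anomalous}}\label{sec:anomalous}

Let $g>2$, $\Lambda=1$ and $c=\lambda$. Constants may depend on $g$ and on the fixed function $\vt=e\chi$. Write $B_i(z)=q(\omega f_{i,z})$. Then $\langle f_{i,z},f_{j,0}\rangle=G_{ij}(z)$, where
\[
G(z):=\int\vt(k)^2\Bigl(1-\frac{k\otimes k}{|k|^2}\Bigr)\ee^{ik\cdot z}\frac{dk}{(2\pi)^3}.
\]
The matrix $G$ is Lipschitz and tends to $0$ at infinity, and $G(0)$ is a positive multiple $G_0$ of the identity. With $\kappa:=(g-2)/4$ we have
\[
H=\tfrac c2(\sigma\cdot\Pi)^2+\kappa c\,\sigma\cdot B(x)+\Hf .
\]
Put $B_*:=\kappa cG_0$.

\emph{Step 1: the energy.} Take the coherent state in which the field is displaced by $B_*G_0^{-1}\omega^{-1}f_{3,0}$. Its energy is $B_*^2/2G_0$, and its mean magnetic field is $B_*G_0^{-1}G(x)e_3=B_*e_3+O(c|x|)$. In the Poincar\'e gauge the mean vector potential is $\frac12B_*e_3\times x+O(c|x|^2)$. In that gauge, give the electron spin down and a wave function proportional to
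\[
\exp\bigl(-\tfrac14B_*(x_1^2+x_2^2)-c^{2/3}x_3^2\bigr).
\]
The transverse part of the Dirac operator of the constant field annihilates this function. Hence $\|\sigma\cdot\Pi\Phi\|\lesssim c^{1/3}$ and $\langle\sigma\cdot B\rangle=-B_*+O(c^{2/3})$, so that
\[
E_*\le-\frac{B_*^2}{2G_0}+Cc^{5/3}.
\]

\emph{Step 2: coercivity.} We work in the fiber $P_*$. For fixed $z$ let
\[
T_z:=B_*^{-1}\Bigl[\bigl(|B(0)|-B_*\bigr)^2+\bigl|B(z)-G_0^{-1}G(z)B(0)\bigr|^2\Bigr]^{1/2}.
\]
Apply \eqref{eq:bessel} to six vectors: the orthonormal $G_0^{-1/2}f_{i,0}$, and the projections of the $G_0^{-1/2}f_{i,z}$ onto their orthogonal complement. Since $H_{P_*}\ge\Hf-\kappa c|B(0)|$, completing the square and Step~1 give, uniformly in $z$,
\[
H_{P_*}-E_*\ge\frac{B_*^2}{2G_0}T_z^2-Cc^{5/3}.
\]
Let $U:=c^2+|\nabla B(0)|^2+|\nabla B(z)|^2$. As $\chi$ is hard, \eqref{eq:bessel} also gives $U\lesssim\Hf+c^2\lesssim H_{P_*}-E_*+c^2$. Consequently $\EE\,U\lesssim c^2$, and for large $c$ we have $H_{P_*}-E_*\gtrsim U$ on states supported in $\{T_z\ge\frac1{20}\}$.

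\emph{Step 3: concentration.} Let $F:=\min\{1,(20T_z-1)_+\}$, extended covariantly in $x$. Then $\Gamma(F)\lesssim U/c$. This is unbounded but form bounded by $\Hf$, so \eqref{eq:IMS} remains valid. Applied to $F^n\psi$ it gives
\[
\EE[F^{2n}U]\le C_nc^{-1}\EE[F^{2n-2}U]+C\tau .
\]
By induction, $\PP(T_z\ge\frac1{10})\lesssim c^{-3}$, uniformly in $z$.

\emph{Step 4: the estimator.} Choose constants $0<2r\le R$ such that $\|G_0^{-1}G(z)-1\|\le\frac1{10}$ for $|z|\le r$ and $\|G_0^{-1}G(z)\|\le\frac1{10}$ for $|z|\ge R/2$. On $\{T_z<\frac1{10}\}$ we have $|B(z)|>\frac23B_*$ in the first case and $|B(z)|<\frac13B_*$ in the second. Use Lemma~\ref{lem:centre} with
\[
\eta_z:=\min\{1,(3|B(z)|/B_*-1)_+\},\qquad\cA_z:=\{|B(z)|\ge B_*/3\},\qquad\cM_0:=\tfrac{2\pi}3r^3 .
\]
Here $\varsigma\lesssim1/c$ and $Z_j\lesssim1$, so the first term there is $O(c^{-2})$. The other two are $O(c^{-2})$ by Step~3 and Markov's inequality. Lemma~\ref{lem:boost} gives $M\gtrsim c^2$.\qed

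\part*{Part II. Dependence of the exponent on the cutoff}

\section{An upper bound: proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $g=0$ and drop the spin. We use the units chosen for hard form factors in Section~\ref{sec:proof}. Thus $c\asymp\lambda$ is large and $\vt$ is a fixed function supported in a ball $\{|k|\le k_1\}$. Constants may depend on $\vt$. For $t=1,2$ let
\[
H^{(t)}:=\tfrac c2\bigl(-i\nabla_x+t^{-1/2}A\bigr)^2+t\Hf=t\,H(c/t,\,t^{-1/2}\vt),\qquad E^{(t)}:=\inf\sigma(H^{(t)}).
\]
This is the model with speed of light $t$. Its canonical fields are $t^{-1/2}q$ and $t^{1/2}\varpi$. Theorem~\ref{thm:upper} is the combination of the next two propositions.

\begin{proposition}\label{prop:drift}
For $c\ge1$, $\meff\lesssim1+(E^{(1)}-E^{(2)})_+$.
\end{proposition}
\begin{proof}
We use the notation of Fact~\ref{fact:FK} and put $d:=k_0^2+|k|^2$. Let
\[
\varrho(k,k_0):=\vt(k)\int_0^T\ee^{-ik\cdot\mathbf b_r-ik_0r}dr .
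\]
Integrating first over $k_0$, we find for every path
\begin{equation}\label{eq:rho}
\int\frac{|\varrho|^2}d\,dk\,dk_0\lesssim T\int\frac{\vt^2}{|k|^2}\,dk\lesssim T .
\end{equation}

\emph{Step 1: a complex drift.} For $v\in\R^3$, the shift $\mathbf b_r\mapsto\mathbf b_r+vr$ replaces $J(k,k_0)$ by $(J+v\varrho)(k,k_0+k\cdot v)$. The Cameron--Martin formula turns \eqref{eq:FK} into
\begin{equation}\label{eq:CM}
\langle\psi_1,\ee^{-TH_P}\psi_1\rangle=\mathbf E\exp\Bigl(iP\cdot(\mathbf b_T+vT)-\frac{v\cdot\mathbf b_T}c-\frac{T\,v\cdot v}{2c}-\frac12\mathcal S(v)\Bigr),
\end{equation}
where
\[
\mathcal S(v):=\int\frac{|J_\perp|^2+2v\cdot\Rea(\bar\varrho J_\perp)+v_\perp\cdot v_\perp\,|\varrho|^2}{(k_0-k\cdot v)^2+|k|^2}\,\frac{dk\,dk_0}{(2\pi)^4}.
\]
For small complex $v$ the denominator is $d(1+\zeta)$ with $|\zeta|\lesssim|v||k|d^{-1/2}$. So $\mathcal S$ is holomorphic near $0$, and $\Rea\mathcal S\ge-CT$ there by \eqref{eq:rho}. The right side of \eqref{eq:CM} is therefore holomorphic in $v$, and the identity extends to $v=iw$ with small real $w$.

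\emph{Step 2: the real part.} For $v=iw$ we have $\Rea\zeta\le0$. Hence
\[
\Rea\frac1{d(1+\zeta)}\ge\frac1d-\frac{C|w|^2|k|^2}{d^2},\qquad\Bigl|\Ima\frac1{d(1+\zeta)}\Bigr|\le\frac{C|w||k|}{d^{3/2}} .
\]
The middle term in the numerator of $\mathcal S(iw)$ is imaginary. Its contribution to the real part of the integrand is thus at most $C|w|^2(|k|^2|J_\perp|^2/d^2+|\varrho|^2/d)$ in modulus. Moreover
\[
\frac{|k|^2}{d^2}\le\frac43\Bigl(\frac1{k_0^2+|k|^2}-\frac1{k_0^2+4|k|^2}\Bigr).
\]
With \eqref{eq:rho} we obtain, for $\theta=C|w|^2<1$,
\[
\Rea\mathcal S(iw)\ge(1-\theta)\cW_1+\theta\,\cW_2-C|w|^2T .
\]

\emph{Step 3: H\"older's inequality.} Formula \eqref{eq:FK} at $P=0$ shows that $\mathbf E\,\ee^{-\cW_t/2}\le\ee^{-TE^{(t)}}$. Taking absolute values in \eqref{eq:CM} and using H\"older's inequality, we get
\[
\langle\psi_1,\ee^{-TH_P}\psi_1\rangle\le\exp\Bigl(-T\bigl[P\cdot w-C|w|^2+(1-\theta)E^{(1)}+\theta E^{(2)}\bigr]\Bigr).
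\]
This holds for all $T$, and the vectors $\psi_1=\ee^{iq(f)}\Omega$ span a dense subspace. So the square bracket is a lower bound for $E(P)$, that is,
\[
E(P)-E_*\ge P\cdot w-M'|w|^2,\qquad M':=C\bigl(1+(E^{(1)}-E^{(2)})_+\bigr).
\]
For small $P$ choose $w=P/2M'$.
\end{proof}

Both energies $E^{(t)}$ may be as large as $c^{5/7}$, but their difference is bounded by the number of modes coupled to the electron.

\begin{proposition}\label{prop:modes}
For $0<\nu\le1$ and large $c$, $E^{(1)}-E^{(2)}\le C_\nu\,c^{3(1+\nu)/7}$.
\end{proposition}
\begin{proof}
\emph{Step 1: localization at bounded cost.} By Section~\ref{sec:proof}, the model $H(c/2,\vt/\sqrt2)$ has an estimator $X$ of bounded cost and range $R\asymp c^{(1+\nu)/7}$. Let $\Psi$, $\mu$ and $\EE$ refer to this model. Let $\varphi_1$ be real, smooth, normalized in $L^2$ and supported in the unit ball. By covariance,
\[
\int\varphi_1(X)^2d\mu=\EE\int\varphi_1\bigl(x+Y(0)\bigr)^2dx=1,
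\]
and in the same way $\int\Gamma(\varphi_1(X))\,d\mu\lesssim1$. By \eqref{eq:gs}, $\Phi:=\varphi_1(X)\Psi$ is a unit vector, supported in $\{|x|\le R+1\}$, with $\langle\Phi,H^{(2)}\Phi\rangle\le E^{(2)}+C$.

\emph{Step 2: finitely many modes.} For $|x|\le2R$ and $|k|\le k_1$, the function $\ee^{ik\cdot x}$ differs by at most $2^{-n}$ from its Taylor polynomial of degree $n=\lceil CR\rceil$. Replacing it by this polynomial turns $A$ into
\[
\tilde A(x)=\sum_{i=1}^Nu_i(x)\,q(f_i),\qquad N\lesssim R^3 .
\]
Here the $u_i$ are real vector polynomials, and the $f_i$ are real orthonormal divergence-free fields with bounded Fourier transforms supported in $\{|k|\le k_1\}$. On this range of $x$ we have $\|(A-\tilde A)(\Hf+1)^{-1/2}\|\lesssim2^{-n}$. All states in this proof have energy $O(c)$, so exchanging $A$ and $\tilde A$ changes their energies by $O(1)$.

Consider the form
\[
\mathfrak k[\varphi]:=\frac c2\Bigl\|\Bigl(-i\nabla_x+\sum_iu_i(x)q_i\Bigr)\varphi\Bigr\|^2+\frac12\|\nabla_q\varphi\|^2
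\]
on $L^2(\{|x|<2R\}\times\R^N)$, with Lebesgue measure and Dirichlet conditions in $x$. By the Stone--von Neumann theorem, the pairs $(2^{-1/2}q(f_i),2^{1/2}\varpi(f_i))$ form a multiple of the Schr\"odinger representation. By \eqref{eq:bessel}, $\sum\varpi(f_i)^2\le2\Hf+k_1N$. So Step~1 shows that some smooth, compactly supported unit vector $\varphi$ satisfies $\mathfrak k[\varphi]\le E^{(2)}+CR^3$.

\emph{Step 3: making the field amplitudes bounded.} Fourier transform in $q$, with dual variable $y$. The magnetic gradient becomes $-i\mathsf D$, where
\[
\mathsf D=\nabla_x-\sum_iu_i(x)\partial_{y_i}
\]
is real and commutes with translations in $y$. Let $\mathsf g$ be the standard Gaussian density on $\R^N$, and put $\tilde\varphi:=(|\varphi|^2*_y\mathsf g)^{1/2}$. This is a unit vector with $\|y\tilde\varphi\|^2=\|y\varphi\|^2+N$. The Cauchy--Schwarz inequality gives
\[
|\mathsf D\tilde\varphi|^2\le|\mathsf D\varphi|^2*_y\mathsf g,\qquad\|\nabla_y\tilde\varphi\|^2\le\|\nabla\mathsf g^{1/2}\|^2=N/4 .
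\]
Transforming back, we have $\mathfrak k[\tilde\varphi]\le E^{(2)}+CR^3$ and $\|q\tilde\varphi\|^2\le N/4$.

\emph{Step 4: a trial state for $H^{(1)}$.} In the vacuum, the vector $q=(q(f_i))_{i\le N}$ has a density $\mathsf g_0\propto\ee^{-q\cdot\mathsf Kq}$, where $(\mathsf K^{-1})_{ij}=\langle f_i,\omega^{-1}f_j\rangle$. In particular $0<\mathsf K\le k_1$. The function $\tilde\varphi(x,q)\,\mathsf g_0(q)^{-1/2}$ is a unit vector in $L^2(dx\,d\PP_0)$. With $\tilde A$ in place of $A$, its kinetic energy is the first term of $\mathfrak k[\tilde\varphi]$. Its field energy is
\[
\tfrac12\|(\nabla_q+\mathsf Kq)\tilde\varphi\|^2=\tfrac12\|\nabla_q\tilde\varphi\|^2+\tfrac12\|\mathsf Kq\tilde\varphi\|^2-\tfrac12\operatorname{tr}\mathsf K\le\tfrac12\|\nabla_q\tilde\varphi\|^2+CN .
\]
Hence $E^{(1)}\le E^{(2)}+CR^3$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Where the exponents come from}
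Suppose that the modes of momentum $K$ are depleted in a region of size $L$. Each of the $(KL)^3$ modes carries information on the position of the cloud, and Proposition~\ref{prop:main} converts this into a mass of order at least $K^2L$. For a hard form factor we use $K\asymp\Lambda$. For a soft one, the depleted shell moves to $K\asymp\Lambda\lambda^{1/(5s-1)}$. This is the source of the larger exponents.

The rest of this subsection is heuristic. A frozen electron density $\rho$ gives the field local frequencies $\mathsf w(x,k)=(|k|^2+c\rho(x)\vt(k)^2)^{1/2}$. The cranking formula of Inglis \cite{In54} then predicts a mass of order
\[
\iint\frac{|\nabla_x\mathsf w|^2}{\mathsf w^3}\,dx\,dk .
\]
For soft form factors the bulk of the cloud dominates this integral, and the result has the order of the bound in Theorem~A. For hard form factors the surface of the cloud dominates and suggests $h\asymp\lambda^{9/7}$, the limit of the soft exponents as $s\to3$. Our estimator averages over the whole cloud and does not resolve its surface.

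\subsection{Open problems}
The main statement we have not reached is a matching upper bound, $h\asymp\lambda^{6s/(5s-1)}$ for soft form factors. It would require cancellations that are lost on taking absolute values in \eqref{eq:CM}. At $g=2$ the proof of Lemma~\ref{lem:avoid} breaks down, because the Pauli operator has zero modes \cite{LY86}, and the amplitude $B_*$ of Section~\ref{sec:anomalous} vanishes. We also do not treat slowly decaying form factors that have no decay exponent, or couplings that tend to infinity with $\Lambda$.

\appendix
\section{Facts from the literature}\label{app:facts}

\begin{fact}[Birman--Solomyak; see {\cite[Theorem~4.5]{Si05}}]\label{fact:BS}
Let $\|f\|_{2;1}$ be the sum of the $L^2$ norms of $f$ over the unit lattice cubes of $\R^3$. The trace norm of $f_1(x)f_2(-i\nabla)$ is at most $C\|f_1\|_{2;1}\|f_2\|_{2;1}$.
\end{fact}

The next formula is the functional integral representation of the fibers \cite[Theorem~3.3]{Hi07}, evaluated on Weyl vectors and with the Gaussian field integrated out. The subscript $\perp$ denotes the component orthogonal to $k$.

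\begin{fact}\label{fact:FK}
Let $g=0$ and let $\vt$ have compact support. Let $\mathbf b$ be a Brownian motion in $\R^3$ starting at $0$, with variance $c$ per component and unit time, and with expectation $\mathbf E$. For a real divergence-free $f$ with $\hat f\in C_c(\R^3\setminus\{0\})$, set $\psi_t:=\ee^{it^{-1/2}q(f)}\Omega$ and
\begin{gather*}
J(k,k_0):=\vt(k)\int_0^T\ee^{-ik\cdot\mathbf b_r-ik_0r}d\mathbf b_r+\hat f(k)\bigl(\ee^{-ik\cdot\mathbf b_T-ik_0T}-1\bigr),\\
\cW_t:=\int\frac{|J_\perp(k,k_0)|^2}{k_0^2+t^2|k|^2}\,\frac{dk\,dk_0}{(2\pi)^4}.
\end{gather*}
Then the fibers of the operator $H^{(t)}$ of Section~\ref{sec:upper} satisfy
\begin{equation}\label{eq:FK}
\langle\psi_t,\ee^{-TH^{(t)}_P}\psi_t\rangle=\mathbf E\bigl[\ee^{iP\cdot\mathbf b_T}\ee^{-\cW_t/2}\bigr].
\end{equation}
In particular $E(P)\ge E(0)$.
\end{fact}

The last inequality extends to every form factor. Indeed, truncating $\vt$ to $\{|k|\le n\}$ changes $A$ by an operator whose bound relative to $(\Hf+1)^{1/2}$ tends to zero, so the fiber energies converge.

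\end{document}
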